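\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pm}{P_-}
\newcommand{\Pmbar}{\overline{P}_-}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Zap}{Z_{,\alpha'}}
\newcommand{\Zttbar}{\overline{Z}_{tt}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rigidity of water wave singularities]{A short proof of the rigidity of singularities of 2D gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu constructed solutions of the 2D gravity water wave equation whose interfaces may have angled crests. Agrawal proved that their singularities are rigid: they move with the fluid, fall freely and keep their tangent directions, and the Euler equation holds up to the boundary. We give a short proof of these results. One application of the Poisson formula controls the gradients of both the pressure and the velocity field in conformal coordinates. The flow is therefore continuous up to the boundary, and rigidity follows by letting an interior particle tend to the interface.
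\end{abstract}

\maketitle

\section{Introduction}

Consider an ideal irrotational fluid of unit density and infinite depth, occupying a domain $\Omega(t)\subset\C$ below a free interface $\Sigma(t)$. The interface is flat at infinity and need not be a graph. With gravity $-i$ and no surface tension, the velocity $\vb$ and the pressure $P$ satisfy
\begin{equation}\label{eq:Euler}
\begin{cases}
\vb_t+(\vb\cdot\nabla)\vb=-i-\nabla P & \text{in }\Omega(t),\\
\operatorname{div}\vb=\operatorname{curl}\vb=0 & \text{in }\Omega(t),\\
P=0 & \text{on }\Sigma(t).
\end{cases}
\end{equation}
The interface moves with the fluid, which is at rest at infinity.

The classical wave with a corner is the extreme Stokes wave, whose crest has angle $2\pi/3$ \cite{AFT82}. For the Cauchy problem, Wu \cite{Wu97} proved local well-posedness for smooth data of any size. Kinsey and Wu \cite{KW18} found an a priori estimate for an energy which is finite on crests of angle less than $\pi/2$, and Wu \cite{Wu15,Wu19} constructed solutions in this class. Confirming a heuristic of \cite{KW18}, Agrawal \cite{Ag20} proved the following about these solutions.
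\begin{enumerate}
\item The singular points of the interface are carried by the fluid.
\item $\nabla\vb$ and $\nabla P$ are continuous up to the interface and vanish at its singular points. In particular these points have acceleration $-i$.
\item The two tangent directions at a crest are constant in time.
\end{enumerate}
The analogue for bounded domains is stated in \cite[Theorem 3.6]{Ag23}, with a reference to the same proof, and is used there to produce blow up. In other function spaces the angle can change, as C\'ordoba, Enciso and Grubic showed \cite{CEG21,CEG23}.

We give a simpler proof of Agrawal's results, in their full generality. The proof in \cite{Ag20} starts from boundary identities for Wu's smooth approximate solutions. To pass to the limit it uses two compactness arguments for weighted quantities, several further estimates of Kinsey and Wu, and the theorems of Fatou and of F.~and M.~Riesz. We work instead with the singular solution itself, inside the fluid, where the identities are instances of the chain rule. They reach the boundary because the velocity field in conformal coordinates is Lipschitz. This and the continuity of $\nabla P$ come from a single formula, \eqref{eq:key} below. As a by-product, the pressure gradient is jointly continuous in space and time.

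Several ingredients come from earlier work. Lemma~\ref{lem:U} shortens an argument of \cite{Ag20} and keeps its two ideas: to differentiate the square of the velocity gradient, and to use, as suggested in \cite{KW18}, that the derivative of the Riemann map is not square integrable at a crest. Formula \eqref{eq:key} is an interior version of Wu's formula for the Taylor coefficient $A_1$ \cite{Wu97} and of the commutator formula for $b_{\alpha'}$ in \cite{KW18,Wu19}. Hardy's inequality is used on the boundary in those papers. The subtraction that gives \eqref{eq:key} is familiar from the Garsia norm on BMO. Finally, \eqref{eq:w} is the interior form of an identity which \cite{Ag20} applies to smooth interfaces.

In \S\ref{sec:prelim} we fix the notation and recall Wu's existence theorem. The results are stated in \S\ref{sec:results} and proved in \S\ref{sec:proofs}. In \S\ref{sec:examples} we spell out what they say about crests and cusps.

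\section{Notation and preliminaries}\label{sec:prelim}

We write $z=x+iy$ for a point of the lower half plane $\Pm=\{y<0\}$, and $\partial_z=\frac12(\partial_x-i\partial_y)$, $\partial_{\bar z}=\frac12(\partial_x+i\partial_y)$. For $g$ holomorphic on $\Pm$ put
\[
\|g\|=\sup_{y<0}\|g(\cdot+iy)\|_{L^2(\R)}.
\]
We use two standard facts. If $\|g\|<\infty$, then $g(\cdot+iy)$ converges in $L^2(\R)$ as $y\to0^-$, by the Paley--Wiener theorem \cite[Theorem 19.2]{Ru87}. A bounded continuous function on $\Pmbar$ which is harmonic in $\Pm$ is the Poisson integral of its boundary values. The Poisson kernel satisfies
\begin{equation}\label{eq:kernel}
K_y(x-s)=\frac1\pi\im\frac1{z-s},\qquad
\partial_z K_y(x-s)=\frac{i}{2\pi(s-z)^2}.
\end{equation}

Let $\Psi(\cdot,t):\Pm\to\Omega(t)$ be the Riemann map, with $\Psi_z\to1$ and $\Psi_t\to0$ at infinity. Let $F=\overline{\vb}\circ\Psi$, which is holomorphic, and $\Pf=P\circ\Psi$. We abbreviate
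\[
w=\frac1{\Psi_z},\qquad U=wF_z,\qquad V=w\overline{F_z},\qquad B=w(\Fbar-\Psi_t).
\]
Thus $U$ represents the gradient of the velocity, and $B$ is the velocity of the particles as seen in $\Pm$. The Euler equation becomes
\begin{equation}\label{eq:EulerRiem}
F_t+BF_z=i-2w\Pf_z\qquad\text{in }\Pm,
\end{equation}
with the boundary conditions $\Pf=0$ and $\im B=0$ on $\R$.

\medskip
\noindent\textbf{Existence of solutions with singular initial data}
\medskip

The energy of \cite{KW18,Wu15} is
\begin{align*}
\mathcal E_1={}&\|F_z\|^2+\|wU_z\|^2+\|w_z\|^2+\sup_{\Pm}|w|^2+\|w(ww_z)_z\|^2\\
&+\sup_{y<0}\|U(\cdot+iy)\|_{\dot H^{1/2}}^2+\sup_{y<0}\|(w^2U_z)(\cdot+iy)\|_{\dot H^{1/2}}^2 .
\end{align*}
At $t=0$ assume that $F$ is holomorphic, that $\Psi$ maps $\Pm$ conformally onto a domain bounded by a Jordan curve, with $\Psi_z\to1$ at infinity, and that $\mathcal E_1+\|F\|+\|w-1\|<\infty$.

\begin{thm}[Wu {\cite[Theorem 3.4 and its proof]{Wu15}}, see also \cite{Wu19}]\label{thm:Wu}
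For such data there are $T_0>0$ and a solution $(F,\Psi,\Pf)$ of \eqref{eq:EulerRiem} on $Q=\Pm\times[0,T_0]$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ and $\Psi$ are $C^1$ on $Q$ and holomorphic in $z$, with $\Psi_z\neq0$. The functions $F$, $\Psi$, $\Pf$, $w$ and $B$ extend continuously to $\Qbar=\Pmbar\times[0,T_0]$.
\item $F$ and $w$ are bounded on $\Qbar$, and $\|F_z\|+\|wU_z\|+\|w_z\|$ is bounded on $[0,T_0]$.
\item $\Pf=-y-\frac12|F|^2+\frac12K_y*\bigl(|F|^2|_{\R}\bigr)$.
\item $\im B$ is bounded and vanishes for $y=0$. The boundary particle with label $\alpha$ has conformal coordinate $h(\alpha,t)$, where $h(\cdot,t)$ is an increasing homeomorphism of $\R$ and
\[
h_t(\alpha,t)=B(h(\alpha,t),t),\qquad h(\alpha,0)=\alpha .
\]
\end{enumerate}
As long as $\Sigma(t)=\Psi(\R,t)$ is a Jordan curve, $\Psi(\cdot,t):\Pmbar\to\overline{\Omega}(t)$ is a homeomorphism and $(\overline\vb,P)=(F,\Pf)\circ\Psi^{-1}$ solves \eqref{eq:Euler}.
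\end{thm}

Here is how (b)--(d) are read off from \cite[\S5]{Wu15}. The functions $F,w,B,h$ are constructed as limits, locally uniform up to the boundary, of their counterparts for smooth solutions. For these $\mathcal E_1^\epsilon$ and $\sup|F^\epsilon|$ are bounded uniformly in $\epsilon$ and $t$, which gives (b). Formula (c) is the definition of $\Pf$. Equation (5.35) of \cite{Wu15} says that $w^\epsilon\Psi^\epsilon_t$ is the Poisson integral of $w^\epsilon\overline{F^\epsilon}-b^\epsilon$, where $b^\epsilon=h^\epsilon_t\circ(h^\epsilon)^{-1}$ is real. Hence $|\im B^\epsilon|\le2\sup|w^\epsilon F^\epsilon|$ and $h_t^\epsilon=B^\epsilon\circ h^\epsilon$, which gives (d). From now on we use only \eqref{eq:EulerRiem} and the statement of Theorem~\ref{thm:Wu}.

As in \cite{Wu15,Ag20}, the interface is parametrized by $Z(\alpha',t)=\Psi(\alpha',t)$, $\alpha'\in\R$, and $\Zap=\partial_{\alpha'}Z$. The particle $\alpha$ has velocity $\Fbar(h(\alpha,t),t)$, and $Z_{tt}$ denotes the acceleration in the conformal parameter:
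\begin{equation}\label{eq:Ztt}
\Zttbar(h(\alpha,t),t)=\frac{d}{dt}F(h(\alpha,t),t).
\end{equation}

\medskip
\noindent\textbf{Heuristics}
\medskip

Along the path of an interior particle, $w$ has logarithmic derivative $B_z$ and $F$ has derivative $i-2w\Pf_z$. To carry these laws to the boundary we need to control $\nabla B$ and $\nabla\Pf$. Since $B_{\bar z}=V$, the first amounts to controlling $V$ and $\nabla\im B$. Now $\im B$ and $\Pf+y$ solve Dirichlet problems of the same kind: each vanishes on $\R$, and each differs from a harmonic function by $\re(f\Fbar)$ for some holomorphic $f$ with $\|f_z\|<\infty$. So one estimate should serve for both.

\section{Main results}\label{sec:results}

Throughout, $(F,\Psi,\Pf)$ is a solution given by Theorem~\ref{thm:Wu}. The singular and non-singular sets at time $t\in[0,T_0]$ are
\[
S(t)=\{\alpha'\in\R : w(\alpha',t)=0\},\qquad NS(t)=\R\setminus S(t).
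\]
Near a point of $NS(t)$ the function $\Psi_z=1/w$ is continuous up to the boundary, so $\Zap=1/w$ on $NS(t)$. The following five statements are those of \cite[\S3]{Ag20}, with the same numbers. The only addition is the joint continuity in Theorem~\ref{thm:gradP}.

\begin{lem}\label{lem:sing}
For every $t\in[0,T_0]$ we have $S(t)=\{h(\alpha,t):\alpha\in S(0)\}$.
\end{lem}

\begin{thm}\label{thm:angle}
Let $t\in[0,T_0]$.
\begin{enumerate}
\item The functions $U=F_z/\Psi_z$ and $V=\overline{F_z}/\Psi_z$ at time $t$ extend continuously to $\Pmbar$ and vanish on $S(t)$.
\item For every $\alpha\in NS(0)$,
\begin{equation}\label{eq:angle}
\frac{\Zap}{|\Zap|}(h(\alpha,t),t)=\frac{\Zap}{|\Zap|}(\alpha,0)\,
\exp\Bigl\{i\im\int_0^tV(h(\alpha,\tau),\tau)\,d\tau\Bigr\}.
\end{equation}
If $\alpha_n\in NS(0)$ and $\alpha_n\to\alpha\in S(0)$, then
\[
\frac{\Zap}{|\Zap|}(h(\alpha_n,t),t)\Big/\frac{\Zap}{|\Zap|}(\alpha_n,0)\longrightarrow1 .
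\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:angle}
The map $h(\cdot,t)$ is a bijection from the isolated points of $S(0)$ to those of $S(t)$. If $\alpha_0$ is an isolated point of $S(0)$ at which the initial unit tangent has one-sided limits, then for all $t\in[0,T_0]$
\[
\lim_{\alpha\to\alpha_0^\pm}\frac{\Zap}{|\Zap|}(h(\alpha,t),t)=\lim_{\alpha\to\alpha_0^\pm}\frac{\Zap}{|\Zap|}(\alpha,0).
\]
\end{cor}

Since $h(\cdot,t)$ is a homeomorphism, the corollary follows at once from Lemma~\ref{lem:sing} and Theorem~\ref{thm:angle}(2). The remaining two statements concern the equation on the boundary.

\begin{thm}\label{thm:gradP}
The function $2w\Pf_z=\frac1{\Psi_z}(\partial_x-i\partial_y)\Pf$ extends continuously to $\Qbar$, and
\[
\Zttbar(\alpha',t)-i=-(2w\Pf_z)(\alpha',t)\qquad\text{for all }\alpha'\in\R,\ t\in[0,T_0].
\]
Both sides vanish when $\alpha'\in S(t)$.
\end{thm}

\begin{cor}\label{cor:gradP}
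Suppose that $\Sigma(t)$ is a Jordan curve for all $t\in[0,T_0]$. Then at each time $\vb$, $\vb_t$, $\nabla\vb$ and $\nabla P$ extend continuously to $\overline\Omega(t)$, and the Euler equation holds there. At the points $Z(\alpha',t)$ with $\alpha'\in S(t)$ we have $\nabla\vb=0$, $\nabla P=0$ and $\vb_t+(\vb\cdot\nabla)\vb=-i$.
\end{cor}

\section{Proofs}\label{sec:proofs}

We begin with two lemmas in which the time evolution plays no role.

\begin{lem}\label{lem:U}
$U$ and $V$ are bounded on $Q$. At each time $t$ they extend continuously to $\Pmbar$ and vanish on $S(t)$.
\end{lem}

\begin{proof}
Fix $t$. By (b), both $U^2$ and its derivative $2F_z\cdot wU_z$ are integrable on each horizontal line in $\Pm$. Hence
\[
U(x+iy)^2=2\int_{-\infty}^x(F_z\cdot wU_z)(s+iy)\,ds ,
\]
and $|V|^2=|U|^2\le2\|F_z\|\,\|wU_z\|$. The integrand converges in $L^1(\R)$ as $y\to0^-$, so $U^2$ extends continuously to $\Pmbar$. Let $c^2$ be its value at a boundary point. If $c=0$, then $U\to0$ at that point. Otherwise $U$ maps a small half disc about the point into the union of two small disjoint discs about $\pm c$, and by connectedness into one of them. So $U$ has a limit at every boundary point, and therefore extends continuously.

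Let $\alpha'\in S(t)$. The Cauchy--Schwarz inequality on horizontal lines gives, as $y\to0^-$, that $|w(s)|^2\le\|w_z\|^2|s-\alpha'|$ for $s\in\R$. Also $U=wg$ almost everywhere on $\R$, where $g$ is the $L^2$ limit of $F_z(\cdot+iy)$. Therefore
\[
\int_\R\frac{|U(s)|^2}{|s-\alpha'|}\,ds\le\|w_z\|^2\|F_z\|^2<\infty ,
\]
and continuity forces $U(\alpha')=0$. Finally $V=(w/\overline w)\overline U$ is continuous on $\Pmbar\setminus S(t)$, and it tends to $0$ at the points of $S(t)$ because $|V|=|U|$.
\end{proof}

Let $N=\{(z,t)\in\Qbar: w(z,t)\ne0\}$. This set is relatively open and contains $Q$.

\begin{lem}\label{lem:key}
Let $u=\Pf+y$ or $u=\im B$. Then $u_z$ is bounded on $Q$ and extends continuously to $N$. The extension is purely imaginary for $y=0$.
\end{lem}

\begin{proof}
\textbf{Step 1}: \emph{A formula.} Put $f=F/2$ in the first case and $f=iw$ in the second, and fix $t$. By (a)--(d), $u$ is bounded and continuous on $\Pmbar$ and vanishes on $\R$. Moreover $u+\re(f\Fbar)$ is harmonic: it is a Poisson integral in the first case and $-\im(w\Psi_t)$ in the second. Given $z_0\in\Pm$, let
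\[
g=\re\Bigl[(f-f(z_0))\,\overline{(F-F(z_0))}\Bigr].
\]
This bounded function differs from $\re(f\Fbar)$ by a harmonic function, so $u+g$ is the Poisson integral of $g|_\R$. Differentiate at $z_0$, where $\nabla g=0$. Using \eqref{eq:kernel} and writing $z$ for $z_0$, we get
\begin{equation}\label{eq:key}
u_z(z)=\frac{i}{2\pi}\int_\R\frac{\re\bigl[(f(s)-f(z))\,\overline{(F(s)-F(z))}\bigr]}{(s-z)^2}\,ds .
\end{equation}

\smallskip
\noindent\textbf{Step 2}: \emph{Boundedness.} The integrand has modulus at most $q_f(s)q_F(s)$, where
\[
q_f(s)=\Bigl|\frac{f(s)-f(z)}{s-z}\Bigr|\le\int_0^1|f_z(z+\theta(s-z))|\,d\theta .
\]
As $s$ runs through $\R$, the point $z+\theta(s-z)$ runs through a horizontal line with speed $\theta$. So Minkowski's inequality gives Hardy's inequality in the form
\begin{equation}\label{eq:Hardy}
\|q_f\|_{L^2(\R)}\le\int_0^1\theta^{-1/2}\|f_z\|\,d\theta=2\|f_z\| .
\end{equation}
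The same holds for $F$. Hence $|u_z|\le\frac2\pi\|f_z\|\,\|F_z\|$, which is bounded in $t$ by (b).

\smallskip
\noindent\textbf{Step 3}: \emph{Continuity.} For $0<\delta<1$ let $I_\delta(z,t)$ be the right side of \eqref{eq:key} with the integral restricted to $\delta<|s-x|<1/\delta$. By (a), $I_\delta$ is continuous on $\Qbar$, and it is purely imaginary for $y=0$. Near a given point of $N$ the function $F_z=U/w$ is bounded, by Lemma~\ref{lem:U}. Using this when $s$ is close to $z$, and the boundedness of $F$ otherwise, we get
\[
q_F(s)\le\frac{C}{1+|s-x|}\qquad(s\in\R)
\]
for all $(z,t)\in Q$ near that point. There $|u_z-I_\delta|\le C'\sqrt\delta$, by \eqref{eq:Hardy} and the Cauchy--Schwarz inequality. So $I_\delta$ converges locally uniformly on $N$ as $\delta\to0$, and its limit is the required extension.
\end{proof}

We can now follow the particles. Since $w$ and $\Psi_t$ are holomorphic, $B_{\bar z}=V$. Applying $\partial_z$ to $B=\overline B+2i\im B$ then gives
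\begin{equation}\label{eq:Bz}
B_z=\overline V+2i(\im B)_z .
\end{equation}
By the two lemmas, $B_z$ and $B_{\bar z}$ are bounded on $Q$. Extend $B$, which is real on $\R$, by $B(\bar z,t)=\overline{B(z,t)}$. We obtain a continuous vector field on $\C\times[0,T_0]$, Lipschitz in $z$ uniformly in $t$. Its flow, given by
\[
X_t(z,t)=B(X(z,t),t),\qquad X(z,0)=z,
\]
is continuous, and distinct trajectories do not meet. By (d) we have $X(\alpha,t)=h(\alpha,t)$ for $\alpha\in\R$, and these trajectories fill $\R$ at each time. Thus a trajectory which starts in $\Pm$ stays in $\Pm$, and
\begin{equation}\label{eq:limit}
X(z,t)\to h(\alpha,t)\qquad\text{as }z\to\alpha\in\R .
\end{equation}

By (a) and Cauchy's formula, $\Psi_z$ is $C^1$ on $Q$ with $\partial_t\Psi_z=\partial_z\Psi_t$. The definition of $B$ reads $\Psi_t+B\Psi_z=\Fbar$. Applying $\partial_z$, which annihilates $\Fbar$, gives $(\partial_t+B\partial_z)\Psi_z=-B_z\Psi_z$. We integrate this equation and \eqref{eq:EulerRiem} along the trajectory of $z\in\Pm$:
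\begin{align}
w(X(z,t),t)&=w(z,0)\exp\int_0^tB_z(X(z,\tau),\tau)\,d\tau,\label{eq:w}\\
F(X(z,t),t)&=F(z,0)+\int_0^t(i-2w\Pf_z)(X(z,\tau),\tau)\,d\tau.\label{eq:F}
\end{align}
It remains to let $z$ tend to the boundary in these two identities.

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
Let $M=\sup_Q|B_z|$. By \eqref{eq:w} and \eqref{eq:limit},
\[
e^{-Mt}|w(\alpha,0)|\le|w(h(\alpha,t),t)|\le e^{Mt}|w(\alpha,0)|\qquad(\alpha\in\R).
\]
The lemma follows because $h(\cdot,t)$ maps onto $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Part (1) is contained in Lemma~\ref{lem:U}. By \eqref{eq:Bz} and Lemmas~\ref{lem:U} and~\ref{lem:key}, at each time $\tau$ the function $B_z$ extends continuously to $NS(\tau)$, and there $\im B_z=-\im V$. If $\alpha\in NS(0)$, then $h(\alpha,\tau)\in NS(\tau)$ for all $\tau$ by Lemma~\ref{lem:sing}. So by \eqref{eq:limit} and bounded convergence, \eqref{eq:w} holds at $z=\alpha$. Taking reciprocals and dividing by the modulus gives \eqref{eq:angle}.

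Now let $\alpha_n\to\alpha\in S(0)$. For each $\tau$ we have $V(h(\alpha_n,\tau),\tau)\to V(h(\alpha,\tau),\tau)=0$, by Lemmas~\ref{lem:sing} and~\ref{lem:U}. As $V$ is bounded, the exponential in \eqref{eq:angle}, taken at $\alpha_n$, tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradP}]
By Lemma~\ref{lem:key}, $\Pf_z$ is bounded and continuous on $N$. The function $w$ is continuous on $\Qbar$ and vanishes off $N$. Hence $2w\Pf_z$ extends continuously to $\Qbar$, with the value $0$ at $(\alpha',t)$ for $\alpha'\in S(t)$. So \eqref{eq:F} also holds at $z=\alpha\in\R$, with a continuous integrand. Differentiating in $t$ and using \eqref{eq:Ztt} gives the stated equation at $\alpha'=h(\alpha,t)$, which is an arbitrary point of $\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gradP}]
The holomorphic function $\overline\vb=F\circ\Psi^{-1}$ has complex derivative $U\circ\Psi^{-1}$, and $\overline{\nabla P}=(2w\Pf_z)\circ\Psi^{-1}$. Since $\Psi^{-1}$ is continuous on $\overline\Omega(t)$, Theorems~\ref{thm:angle} and~\ref{thm:gradP} show that $\vb$, $\nabla\vb$ and $\nabla P$ extend continuously, and that the last two vanish at the singular points. Then $\vb_t=-(\vb\cdot\nabla)\vb-i-\nabla P$ extends as well, and the equation persists on $\overline\Omega(t)$. At a singular point it reads $\vb_t+(\vb\cdot\nabla)\vb=-i$.
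\end{proof}

\section{Examples: Angled crests and cusps}\label{sec:examples}

Two kinds of singular data are shown in \cite[\S5]{Ag20} to satisfy the hypotheses of Theorem~\ref{thm:Wu}, and we do not repeat the verification. The first, already present in \cite{KW18}, has a crest of angle $\nu\pi$ with $0<\nu<\frac12$. If the tip has label $0$, then $|w(z,0)|$ is comparable to $|z|^{1-\nu}$ near it. The second has a cusp formed by two analytic arcs of different curvature, and $|w(z,0)|$ is comparable to $|z|\log^2|z|$.

In both cases $0$ is an isolated point of $S(0)$, and the unit tangent has one-sided limits there. By Corollary~\ref{cor:angle} the crest or cusp persists, with the same tangent directions. By Theorem~\ref{thm:gradP} its tip follows the path of a projectile:
\[
Z(h(0,t),t)=Z(0,0)+t\,\Fbar(0,0)-\frac{i}{2}t^2,\qquad 0\le t\le T_0 .
\]

\end{document}
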